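# Finite Lifetime of the Entanglement Revival of Two Qubits in a Common Electromagnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two two-level atoms, a distance $r$ apart, share a vacuum field through a Jaynes–Cummings coupling of strength $\lambda$. They start in the state $\sqrt p\,|11\rangle+\sqrt{1-p}\,|00\rangle$. The Born–Markov approximation predicts that their entanglement dies and then revives for good [2]. The non-Markovian calculation of Ref. [1] predicts no revival, and no death at short distances. We show that neither prediction describes the exact dynamics. Keeping all photon exchanges and all branch cuts, we obtain the evolution at weak coupling with an error that is $O(\lambda^2)$ relative to its decaying envelope, at all times. Sudden death and revival do occur, but the revival ends at $T\simeq 6\ln(1/\lambda)/(\Gamma_0-|\Gamma_r|)$, where $\Gamma_0$ and $\Gamma_r$ are the individual and collective decay constants. For $\Gamma_r>0$ we locate its end to a vanishing fraction of a decay time. For $\Gamma_r<0$ it ends in at least of order $\lambda^{-2}$ further deaths and revivals. We also determine the final outcome at every separation and at every coupling below the threshold for a bound state. The qubits become permanently separable for $(1+\kappa^2)^{-1}<p<\kappa^{-2}$, with $\kappa$ given by an explicit integral. On either side of this window the concurrence decays as $t^{-4}$.

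## I. Introduction

The entanglement of a mixed state can vanish at a finite time, even though its density matrix relaxes only asymptotically. Yu and Eberly exhibited this "sudden death" for two atoms in separate reservoirs [3]. A shared reservoir can also create entanglement, so it is less clear what happens in a common field.

### A. Death and revival in a common field

Ficek and Tanaś [2] studied this question with the Lehmberg–Agarwal master equation [4]. They found dark periods, during which the state is separable, followed by revivals. Whenever the collective damping is nonzero, the last revival never ends.

Anastopoulos, Shresta and Hu [1] treated the problem without the Born–Markov approximation. They assumed weak coupling, neglected multiple photon exchange, and kept only the poles of the propagators. They concluded that there is no revival at any separation and no sudden death at small separations.

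### B. The need for relative accuracy

Known theorems on the Markov approximation control its absolute error, in some settings uniformly in time [5]. Such bounds cannot decide whether a decaying state is entangled. The concurrence is a difference of quantities that all tend to zero, and they eventually fall below any fixed error.

Moreover, an energy spectrum bounded from below forbids exponential decay at all times [6]. The outcome is therefore decided by the branch-cut terms, which both Refs. [1] and [2] omit. We need an approximation whose error decays as fast as the state itself.

### C. Relation to prior work and organization of this paper

Exact two-qubit dynamics is known for atoms at one point in a Lorentzian reservoir [7,8], and an exact stochastic equation for a common bath is given in Ref. [9]. A Lorentzian on the whole real line has no threshold and produces no tails. The closest exact work is that of Lanuza and Schneble [10], who solved the decay of two excited emitters in a one-dimensional single-band waveguide, including algebraic terms. Numerical results on entanglement with several excitations appear in Ref. [11]. Fleming et al. [12] included counter-rotating terms at second order; we return to their work in Sec. IV C.

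We borrow three ideas. The treatment of qubits as constrained bosons is standard in waveguide electrodynamics [13], and Sec. II C adapts it. Power-law tails of several particles are discussed in Ref. [14]. Oscillations at the crossover to power-law decay are known for a single unstable state [15]. To our knowledge, Results 1–4 below are new. They give the uniform relative-error solution, the lifetime and manner of ending of the revival, and the final outcome at finite coupling.

Section II derives the reduced dynamics, Sec. III applies it to entanglement, and Sec. IV discusses the results. The appendices contain the estimates.

## II. Two atoms in a common vacuum field

### A. The Hamiltonian

With $\hbar=c=1$, the model of Ref. [1] is

$$
H=\sum_{\mathbf k}\omega_{\mathbf k}b^\dagger_{\mathbf k}b_{\mathbf k}+\omega_0\sum_{n=1,2}S^{(n)}_+S^{(n)}_-+\sum_{\mathbf k}g_{\mathbf k}\Big[b^\dagger_{\mathbf k}\big(e^{-i\mathbf k\cdot\mathbf r/2}S^{(1)}_-+e^{i\mathbf k\cdot\mathbf r/2}S^{(2)}_-\big)+\text{h.c.}\Big].\tag{1}
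$$

Here $\omega_{\mathbf k}=|\mathbf k|$ and $\sum_{\mathbf k}=\int d^3k/(2\pi)^3$. We make the ultraviolet cutoff explicit by taking $g_{\mathbf k}=\lambda\,\omega_{\mathbf k}^{-1/2}e^{-\omega_{\mathbf k}/2\Lambda}$. The field starts in its vacuum. We use the basis $|I\rangle=|11\rangle$, $|O\rangle=|00\rangle$ and $|\pm\rangle=(|01\rangle\pm|10\rangle)/\sqrt2$.

The parameters $\omega_0,\Lambda,r>0$ are arbitrary and fixed. In weak-coupling estimates, the constants in $O(\cdot)$ and the positive constants $c$ may depend on them and on $p$, but not on $\lambda$ or $t$. We write $\hat f(E)=\int_0^\infty e^{iEt}f(t)\,dt$ and $(f*g)(t)=\int_0^tf(s)g(t-s)\,ds$.

### B. One excitation

The states $|+\rangle$ and $|-\rangle$ couple to the modes that are even and odd in $\mathbf k$, respectively. The spectral densities and self-energies are

$$
J_\pm(\omega)=\eta\Big(\omega\pm\frac{\sin\omega r}{r}\Big)e^{-\omega/\Lambda},\qquad \Sigma_\pm(E)=\int_0^\infty\frac{J_\pm(\omega)\,d\omega}{E-\omega},\qquad \eta=\frac{\lambda^2}{2\pi^2}.\tag{2}
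$$

Let $\psi_\pm(t)$ be the evolved state $|\pm\rangle$. Write its survival amplitude as $a_\pm(t)=\int e^{-i\omega t}d\mu_\pm(\omega)$, where $\mu_\pm$ has Cauchy transform $[E-\omega_0-\Sigma_\pm(E)]^{-1}$. Define

$$
\Delta_\pm=\omega_0+\Sigma_\pm(0)=\omega_0-\eta\Big(\Lambda\pm\frac{\arctan\Lambda r}{r}\Big),\tag{3}
$$

and let $\eta_c$ be the coupling at which $\Delta_+=0$.

The function $E-\omega_0-\Sigma_\pm(E)$ increases on $(-\infty,0]$ and ends at $-\Delta_\pm$. On $(0,\infty)$ it has imaginary part $\pi J_\pm>0$. For $\eta<\eta_c$ there is therefore no bound state, and $\mu_\pm$ has the density

$$
\mu_\pm(\omega)=\frac{J_\pm(\omega)}{|\omega-\omega_0-\Sigma_\pm(\omega+i0)|^2}.\tag{4}
$$

Near zero, $\mu_-=O(\omega^3)$ and $\mu_+\simeq A\omega$, with $A=2\eta/\Delta_+^2$.

### C. Two excitations

Replace the spin operators in Eq. (1) by boson operators, and call the resulting quadratic Hamiltonian $H_b$. Let $|2_\pm\rangle$ contain two bosons in the atomic mode $\pm$, so that $|I\rangle=(|2_+\rangle-|2_-\rangle)/\sqrt2$.

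The states with a doubly occupied atom are spanned by $|D\rangle=(|2_+\rangle+|2_-\rangle)/\sqrt2$ and $|1_+1_-\rangle$. In the two-excitation sector, $H=\Pi H_b\Pi$, where $\Pi$ projects these two states out.

Define $\theta(t)$ by

$$
\theta*(a_+^2+a_-^2)=a_+^2-a_-^2.\tag{5}
$$

Differentiation turns this into a Volterra equation of the second kind, which has a unique continuous solution. Put $w_\pm(ds)=\delta(ds)\mp\theta(s)\,ds$ and

$$
\Psi(t)=\frac1{\sqrt2}\sum_\pm\pm\int_0^tw_\pm(ds)\,\psi_\pm(t-s)^{\otimes2}.\tag{6}
$$

Then $\Psi(0)=|I\rangle$ and $i\dot\Psi=H_b\Psi-i\theta(t)|D\rangle$. Equation (5) says that $\langle D|\Psi\rangle=0$, and $\Psi$ is orthogonal to $|1_+1_-\rangle$ by construction. Applying $\Pi$ gives $i\dot\Psi=H\Psi$. Thus Eq. (6) is the exact evolution of $|I\rangle$ at any coupling.

The survival amplitude of $|I\rangle$ is

$$
u=w_+*a_+^2=w_-*a_-^2.\tag{7}
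$$

Let $G_\pm=-i\,\widehat{a_\pm^2}$, which is the Cauchy transform of $\mu_\pm*\mu_\pm$. Then

$$
-i\hat u=\frac{2G_+G_-}{G_++G_-},\qquad \hat\theta=\frac{G_+-G_-}{G_++G_-},\qquad W:=1-\hat\theta=\frac{2G_-}{G_++G_-}.\tag{8}
$$

### D. The reduced density matrix

The one-photon part of $\Psi$ is $\sum_\pm\pm|\pm\rangle\otimes\xi_\pm$. Here $\xi_\pm$ is the photon component of $\int w_\pm(ds)\,a_\pm(t-s)\psi_\pm(t-s)$, whose atomic component is $u$. The vectors $\xi_+$ and $\xi_-$ are orthogonal by parity. Set

$$
F_\pm(\omega,t)=\int_0^tw_\pm(ds)\,a_\pm(t-s)e^{i\omega s}.\tag{9}
$$

By the spectral theorem, the squared norm of $\xi_\pm$ and its overlap with $\psi_\pm(t)$ are

$$
P_\pm=\int|F_\pm|^2d\mu_\pm-|u|^2,\qquad m_\pm=\int F_\pm\,d\mu_\pm-\bar a_\pm u.\tag{10}
$$

Tracing out the field gives, for any initial atomic state $\rho^0$,

$$
\begin{aligned}
&\rho_{II}=|u|^2\rho^0_{II},\qquad \rho_{IO}=u\rho^0_{IO},\qquad \rho_{I\pm}=u\bar a_\pm\rho^0_{I\pm},\qquad \rho_{+-}=a_+\bar a_-\rho^0_{+-},\\
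&\rho_{\pm\pm}=|a_\pm|^2\rho^0_{\pm\pm}+P_\pm\rho^0_{II},\qquad \rho_{\pm O}=a_\pm\rho^0_{\pm O}\pm m_\pm\rho^0_{I\pm}.
\end{aligned}\tag{11}
$$

Normalization fixes $\rho_{OO}$. Wherever $ua_+a_-\neq0$, differentiating Eq. (11) and eliminating $\rho^0$ gives the exact time-local master equation.

### E. Explicit forms for the evolution functions

Define $\Gamma_\pm=\Gamma_0\pm\Gamma_r=\pi J_\pm(\omega_0)$ and $\sigma=\frac12\mathrm{Re}\,(\Sigma_+-\Sigma_-)(\omega_0+i0)$. The constant $\Gamma_r$ has the sign of $\sin\omega_0r$. At weak coupling, the one-excitation resonances are

$$
z_\pm=\omega_0+\Sigma_\pm(\omega_0+i0)+O(\eta^2),\qquad \gamma_\pm:=-\mathrm{Im}\,z_\pm=\Gamma_\pm+O(\eta^2).\tag{12}
$$

We also need $\gamma=\min(\gamma_+,\gamma_-)$ and

$$
B(t)=\frac{A}{(t+\omega_0^{-1})^2},\qquad \mathcal E(t)=e^{-\gamma t}+B(t),\qquad \beta=\frac{\Gamma_+}{\Gamma_0-i\sigma}.\tag{13}
$$

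The function $B$ is the tail of the amplitude $a_+$, and $\mathcal E$ is the envelope of the decay.

**Result 1 (weak coupling, all times).** *Suppose $\sin\omega_0r\ne0$. For sufficiently small $\eta$ and all $t\ge0$,*

$$
\begin{aligned}
u&=e^{-i(z_++z_-)t}-Be^{-iz_+t}+\tfrac12B^2+O(\eta\mathcal E^2),\\
P_+&=P_+^M-2B\,\mathrm{Re}\big(\beta e^{-iz_+t}\big)+B^2+O(\eta\mathcal E^2),\\
P_-&=P_-^M+O(\eta\mathcal E^2),
\end{aligned}\tag{14}
$$

*where*

$$
P^M_\pm=\frac{\gamma_\pm}{\gamma_\mp}\,e^{-2\gamma_\pm t}\big(1-e^{-2\gamma_\mp t}\big).\tag{15}
$$

The proof is in Appendix A. Dropping $B$ and using the second-order values of $z_\pm$ gives the Born–Markov expressions of Ref. [2]. These therefore have absolute error $O(\lambda^2)$ at all times, but they eventually lose all relative accuracy.

**Result 2 (finite coupling, late times).** *For every $0<\eta<\eta_c$ and $r>0$, as $t\to\infty$,*

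$$
t^4u\to\tfrac12A^2W(0)^2,\qquad t^4P_+\to\kappa A^2W(0)^2,\qquad t^4P_-\to0,\tag{16}
$$

*where $W(0)>0$ and*

$$
\kappa=\frac1{W(0)^2}\int_0^\infty|W(\omega)|^2\mu_+(\omega)\,d\omega>0.\tag{17}
$$

The proof is in Appendix B. By Eqs. (4) and (8), $\kappa$ is given by quadratures.

## III. Disentanglement of two qubits

### A. Class A states

Following Ref. [1], we call $\sqrt p\,|I\rangle+\sqrt{1-p}\,|O\rangle$ a Class A state. By Eq. (11), it evolves into a state whose concurrence [16] is $\mathcal C=\max(0,\mathcal C_1,\mathcal C_2)$, with [2]

$$
\mathcal C_1=2\sqrt{p(1-p)}\,|u|-p(P_++P_-),\qquad \mathcal C_2=p|P_+-P_-|-2\sqrt{p\rho_{OO}}\,|u|.\tag{18}
$$

Here $\rho_{OO}=1-p(|u|^2+P_++P_-)\ge1-p$. The state is separable exactly when $\mathcal C=0$.

### B. Weak coupling: the end of the revival

Let $\Gamma=\Gamma_0-|\Gamma_r|$ be the subradiant decay constant, and put

$$
\nu=\frac{\Gamma_0-|\Gamma_r|}{\Gamma_0+|\Gamma_r|},\qquad L=\ln\frac{\omega_0^2}{2\eta\Gamma^2},\qquad T=\frac{L+2\ln L}{\Gamma}.\tag{19}
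$$

Since $\Gamma\propto\eta$, we have $L=6\ln(1/\lambda)+O(1)$.

**Result 3.** *Let $0<p<1$ and $\sin\omega_0r\neq0$. There is a constant $K$ such that the following statements hold for all sufficiently small $\eta$.*

*(i) There is a dark period within $(0,K/\Gamma)$, and $\mathcal C>0$ throughout $[K/\Gamma,\,T-K/\Gamma]$.*

*(ii) For all $t\ge T+K/\Gamma$, we have $\mathcal C=0$ if $p>1/2$ and $\mathcal C>0$ if $p<1/2$.*

*(iii) Suppose $\Gamma_r>0$ and $p\ne1/2$. Define*

$$
t_d=T+\frac1{2\Gamma}\ln\frac{\nu}{1+p^{-1/2}},\qquad t_b=T+\frac1{2\Gamma}\ln\frac{\nu}{\sqrt{(1-p)/p}-1},\tag{20}
$$

*with $t_b=\infty$ if $p>1/2$. Apart from intervals of length $o(1/\Gamma)$ around these times, the state is entangled from $K/\Gamma$ to $t_d$, separable from $t_d$ to $t_b$, and entangled after $t_b$.*

*(iv) Suppose $\Gamma_r<0$. The interval $|t-T|\le K/\Gamma$ contains at least $c\,\omega_0/\Gamma$ dark periods, separated by revivals. This lower bound is proportional to $\lambda^{-2}$.*

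*Proof.* **The first dark period.** As functions of $\Gamma t$, the quantities $\mathcal C_{1,2}$ converge to their Born–Markov forms when $\eta\to0$, by Eq. (14). In that limit $\mathcal C_1$ starts positive. It is eventually negative, because $e^{-2\Gamma t}$ decays more slowly than $|u|=e^{-2\Gamma_0t}$. For $t>0$, Eq. (18) gives

$$
\mathcal C_1+\mathcal C_2\le-2p\min(P_+,P_-)<0.
$$

Both functions are therefore strictly negative just after the last zero of $\mathcal C_1$. This persists for small $\eta$.

**The crossover.** Put $y(t)=e^{-\gamma t}/B(t)$. This function decreases for $\gamma t>2$. Substitution of Eq. (19) shows that, for bounded $x$,

$$
y(T+x/\Gamma)=e^{-x}\,(1+o(1)).\tag{21}
$$

Divide Eq. (14) by $B^2$. Since $|\gamma_+-\gamma_-|\ge c\eta$, every term containing the faster decay constant is negligible once $\Gamma t$ is large. In Eqs. (22) and (23) below, the error is

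$$
O\big((\eta+e^{-c\eta t})(1+y^2)\big).
$$

For $\Gamma_r>0$, the slow channel is $|-\rangle$, which has no tail at leading order. We obtain

$$
\frac{\mathcal C_1}{B^2}\simeq\sqrt{p(1-p)}-p(1+\nu y^2),\qquad \frac{\mathcal C_2}{B^2}\simeq p\,|1-\nu y^2|-\sqrt p.\tag{22}
$$

For $\Gamma_r<0$, the slow channel is $|+\rangle$, and its pole interferes with its tail. With $X=-e^{-iz_+t}/B$, so that $|X|=y$, we obtain

$$
\frac{\mathcal C_1}{B^2}\simeq\sqrt{p(1-p)}\,|1+2X|-p\,q(X),\qquad \frac{\mathcal C_2}{B^2}\simeq p\,q(X)-\sqrt p\,|1+2X|,\tag{23}
$$

where $q(X)=1+2\,\mathrm{Re}(\beta X)+\nu|X|^2$. This function is strictly positive, since $\Gamma_+\Gamma_-<\Gamma_0^2+\sigma^2$ implies $|\beta|^2<\nu$.

For large $y$, both expressions for $\mathcal C_2/B^2$ behave as $p\nu y^2$. This dominates the error when $\Gamma t\ge K$ and $K$ is large, which completes the proof of (i).

As $y\to0$, the two expressions in each case tend to $\sqrt{p(1-p)}-p$ and $p-\sqrt p<0$. The first has the sign of $\frac12-p$. This proves (ii).

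In Eq. (22), the second expression changes sign only at $\nu y^2=1+p^{-1/2}$. The first changes sign only at $\nu y^2=\sqrt{(1-p)/p}-1$, which requires $p<1/2$. Equation (21) now gives (iii).

For (iv), put $R(X)=|1+2X|/q(X)$. The second expression in Eq. (23) is positive when $R<\sqrt p$. Both expressions are negative when $\sqrt p<R<\sqrt{p/(1-p)}$.

Consider the circle $|X|=\frac12$. At $X=-\frac12$ we have $R=0$. At one of the points $X=\pm i/2$ we have $q\le1+\nu/4<5/4$, and hence $R>4\sqrt2/5>1$. By continuity, the circle contains a point where $\mathcal C_2>0$ and a point where $\mathcal C_1,\mathcal C_2<0$. These signs persist, with a fixed margin, in two discs of fixed radius.

The point $X(t)$ spirals inward with angular velocity $\omega_0+O(\eta)$. By Eq. (21), its modulus stays close to $\frac12$ for a time at least $c/\Gamma$. During that time it visits both discs on every turn. ∎

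### C. Finite coupling: the final outcome

Inserting Eq. (16) into Eq. (18) gives the limits of $t^4\mathcal C_1$ and $t^4\mathcal C_2$. Their signs yield the first part of the next result. The properties of $\kappa$ are proved in Appendix C.

**Result 4.** *For every $0<\eta<\eta_c$, $r>0$ and $0<p\le1$,*

$$
\lim_{t\to\infty}t^4\mathcal C(t)=A^2W(0)^2\max\Big\{0,\ \sqrt{p(1-p)}-\kappa p,\ \kappa p-\sqrt p\Big\}.\tag{24}
$$

*The qubits are separable at all sufficiently late times if*

$$
\frac1{1+\kappa^2}<p<\frac1{\kappa^2}.\tag{25}
$$

*They are entangled at all sufficiently late times if $p<(1+\kappa^2)^{-1}$ or $p>\kappa^{-2}$. At weak coupling,*

$$
\kappa=1-\frac{2\eta}{\omega_0}\int_0^\infty\frac{2-e^{-\omega_0s}}{(s+\Lambda^{-1})^2+r^2}\,ds+o(\eta),\tag{26}
$$

*whereas $\kappa\to\infty$ as $\eta\uparrow\eta_c$.*

The window (25) always contains admissible values of $p$. Permanent sudden death therefore occurs at every separation and every subcritical coupling.

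Equation (26) gives $\kappa<1$ at weak coupling, which settles two cases left open by Result 3. The Bell state $p=\frac12$ ends up entangled, and two excited atoms ($p=1$) end up separable. For any fixed $p>0$, the atoms end up entangled if the coupling is close enough to $\eta_c$.

## IV. Discussion

### A. Description of the results

Take weak coupling, $\Gamma_r\neq0$ and $\frac12<p<1$. The exact history consists of death, revival, and a final death near $T$. The Born–Markov approximation captures the first two stages and misses the third. For $p<\frac12$, the subradiant revival also ends near $T$. It is replaced by entanglement carried by the algebraic tail of the coherence $\rho_{IO}$.

### B. The origin of the non-Markovian behavior

In Ref. [1], the population $P_+$ contains the factor $(1-e^{-\Gamma_-t})^2$ in place of the factor $1-e^{-2\Gamma_-t}$ of Eq. (15). The difference is of order one as $\lambda\to0$, so Result 1 excludes that expression.

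The discrepancy can be traced to one step. The expression

$$
1+e^{-2\Gamma_-t}-2e^{-\Gamma_-t}\cos xt
$$

is integrated over $x$ against a Lorentzian of width $\Gamma_-$, and the Lorentzian is replaced by a delta function. That replacement requires $\Gamma_-t\ll1$. The Lorentzian average of $\cos xt$ is $e^{-\Gamma_-t}$, and using this value restores the Markovian factor.

The memory effect that does change the outcome comes from the threshold at zero photon energy. It gives the coherence $|u|$ and the population $P_+$ the same $t^{-4}$ decay. The limiting ratio $P_+/(2|u|)$ is $\kappa$, and this ratio decides separability.

### C. The rotating-wave approximation and other limitations

Our statements are theorems about the excitation-conserving Hamiltonian (1). Near $T$, the concurrence is at most of order $\eta^6/L^4$. Counter-rotating terms change the asymptotic state at order $\eta$, and Fleming et al. [12] found at that order that all initial states eventually disentangle. Our late-time results should therefore not be read as predictions for real atoms in free space.

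The weak-coupling constants are not uniform in $r$. Results 1 and 3 exclude the separations with $\sin\omega_0r=0$, although Results 2 and 4 cover them. We have not determined the outcome at the endpoints of the window (25), or for $\eta\ge\eta_c$.

## Appendix A: Proof of Result 1

We suppress the channel index when both channels are treated alike.

### 1. One excitation

Choose $0<\phi<\pi/6$ with $r\tan3\phi<1/\Lambda$, and let $\mathcal R=e^{-i\phi}[0,\infty)$. For $|\arg\omega|\le3\phi$,

$$
J_+=O(\eta|\omega|e^{-c|\omega|}),\qquad J_-=O(\eta|\omega|^3e^{-c|\omega|}).
$$

Let $D^\uparrow$ and $D^\downarrow$ be the continuations of $\omega-\omega_0-\Sigma(\omega\pm i0)$ off the positive axis. Rotating the integration ray in Eq. (2) shows that both equal $\omega-\omega_0+O(\eta)$ for $|\arg\omega|\le2\phi$.

By Rouché's theorem, $D^\uparrow$ has exactly one zero $z$ in this sector. It satisfies Eq. (12), and $1/D^\uparrow$ has residue $Z=1+O(\eta)$ there. The zero of $D^\downarrow$ is $\bar z$. Since

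$$
\mu=\frac{J}{D^\uparrow D^\downarrow}=\frac1{2\pi i}\Big(\frac1{D^\downarrow}-\frac1{D^\uparrow}\Big),
$$

rotating the frequency integral gives

$$
a(t)=Ze^{-izt}+b(t),\qquad b(t)=\int_{\mathcal R}\mu(\omega)e^{-i\omega t}d\omega.\tag{A1}
$$

In a small sector around $\mathcal R$, the densities $\mu_\pm$ obey the same bounds as $J_\pm$. Cauchy's estimate gives $\mu'=O(\eta e^{-c|\omega|})$ on $\mathcal R$.

The function $\Sigma(E)-J(E)\ln(-E)$ is entire, because the jumps across the positive axis cancel. Hence, near zero,

$$
\mu_+=A\omega\big[1+O(|\omega|+\eta|\omega\ln|\omega||)\big].
$$

It follows that

$$
b_\pm=O(B),\qquad \dot b_\pm=O\Big(\frac{B}{1+\omega_0t}\Big),\qquad b_+=-B+O(\eta\mathcal E),\qquad b_-=O(\eta\mathcal E).\tag{A2}
$$

For $\omega_0t\ge1/\eta$, the last two bounds follow from the behavior of $\mu_\pm$ near zero. At earlier times they follow from $b_\pm,B=O(\eta)$ and $\mathcal E\ge c$.

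We shall also use

$$
\mathcal E(s)\mathcal E(t-s)=O(\mathcal E(t)),\qquad 0\le s\le t.\tag{A3}
$$

Indeed, $B(s)B(t-s)=O(\eta B(t))$. The mixed term $B(s)e^{-\gamma(t-s)}$ is log-convex in $s$, so it is bounded by the larger of its endpoint values.

### 2. Two excitations

Squaring Eq. (A1) and transforming gives

$$
G(E)=\frac{Z^2}{E-2z}+2Z\int_{\mathcal R}\frac{\mu(\omega)\,d\omega}{E-z-\omega}+\int_{\mathcal R}\frac{(\mu*\mu)(\omega)\,d\omega}{E-\omega},\tag{A4}
$$

where the convolution is taken along $\mathcal R$. This continues $G_\pm$ to the plane cut along $\mathcal R$ and $z_\pm+\mathcal R$.

The two densities vanish at the origin, and they and their derivatives decay exponentially. The standard bound for Cauchy integrals of Lipschitz densities shows that the integrals are $O(\eta/(1+|E|))$ and $O(\eta^2/(1+|E|))$, respectively, up to the cuts. Consequently,

$$
N_\pm:=(E-2z_\pm)G_\pm=1+O(\eta)
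$$

uniformly on the cut plane. Also, $N_\pm\to a_\pm(0)^2=1$ at infinity.

Put $\zeta=z_++z_-$ and $d=z_+-z_-=O(\eta)$. Equation (8) becomes

$$
-i\hat u=\frac{2N_+N_-}{\mathcal D},\qquad \hat\theta=\frac{(E-\zeta)(N_+-N_-)+d(N_++N_-)}{\mathcal D},\tag{A5}
$$

where

$$
\mathcal D=(E-\zeta)(N_++N_-)+d(N_+-N_-)=2(E-\zeta)(1+O(\eta))+O(\eta^2).
$$

The cuts stay a fixed distance from $\zeta$. By Rouché's theorem, $\mathcal D$ has exactly one zero $\zeta'=\zeta+O(\eta^2)$, and $\mathcal D'(\zeta')=2+O(\eta)$. The residues of $-i\hat u$ and $\hat\theta$ at $\zeta'$ are $1+O(\eta)$ and $d'=d+O(\eta^2)$.

On both sides of every cut, $(E-2\omega_0)G_\pm=1+O(\eta)$. The two partial derivatives of $2G_+G_-/(G_++G_-)$ therefore equal $\frac12+O(\eta)$ there. Writing $[\,\cdot\,]$ for a jump, we obtain

$$
\begin{aligned}
[-i\hat u]&=\tfrac12\big([G_+]+[G_-]\big)+O(\eta)\big(|[G_+]|+|[G_-]|\big),\\
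[\hat\theta]&=O(1+|E|)\big(|[G_+]|+|[G_-]|\big).
\end{aligned}
$$

These bounds remain valid if the two cuts $z_\pm+\mathcal R$ overlap.

Both transforms vanish at infinity, so Jordan's lemma lets us wrap the inversion contours around the pole and the cuts. The jumps of $G_\pm$ are read off from Eq. (A4). The result is

$$
u=(1+O(\eta))e^{-i\zeta't}+\sum_\pm\Big(Z_\pm b_\pm e^{-iz_\pm t}+\tfrac12b_\pm^2\Big)+O(\eta B\mathcal E),\tag{A6}
$$

$$
\theta=-id'e^{-i\zeta't}+O(B\mathcal E).\tag{A7}
$$

So far we have not used $\sin\omega_0r\ne0$. That assumption gives $\gamma_++\gamma_-\ge2\gamma+c\eta$. Hence

$$
e^{-i\zeta't}-e^{-i\zeta t}=O\big(\eta^2t\,e^{-2\gamma t-c\eta t}\big)=O(\eta e^{-2\gamma t}).
$$

Together with Eq. (A2), this proves the first line of Eq. (14).

### 3. The populations

Insert Eqs. (A1) and (A7) into Eq. (9). We claim that $F_\pm=f_\pm+b_\pm(t)+e_\pm$, where

$$
f_\pm=e^{-iz_\pm t}\Big[1\pm id\int_0^te^{i(\omega-z_\mp)s}ds\Big].\tag{A8}
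$$

The error $e_\pm$ is $O(\mathcal E)$ for all real $\omega$, and $O(\eta\mathcal E)$ for $|\omega-2\omega_0|\ge\omega_0/2$. It has three sources.

1. In the terms containing only poles, replacing $Z,d',\zeta'$ by $1,d,\zeta$ costs $O(\eta e^{-\gamma_\pm t})$.

2. The remainder in Eq. (A7) contributes at most a constant times $\int_0^tB(s)\mathcal E(s)\mathcal E(t-s)\,ds$. This is $O(\eta\mathcal E(t))$ by Eq. (A3).

3. The remaining term is $\pm id'\int_0^te^{i(\omega-\zeta')s}b(t-s)\,ds$. Since $|e^{-i\zeta's}|\le e^{-c\eta s}\mathcal E(s)$, Eq. (A3) bounds it by $O(\mathcal E(t))$.

To improve the third bound for $|\omega-2\omega_0|\ge\omega_0/2$, integrate by parts. The boundary terms are $O(\eta\mathcal E)$. It remains to show that

$$
\int_0^t|e^{-i\zeta'(t-\tau)}\dot b(\tau)|\,d\tau=O(\mathcal E(t)).
$$

The range $\omega_0\tau\le1/\eta$ contributes $O(\eta e^{-\gamma t})$. On the rest of the range, $\dot b(\tau)=O(\eta\mathcal E(\tau))$, and Eq. (A3) applies again. This proves the claim.

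The interval $|\omega-2\omega_0|<\omega_0/2$ has $\mu_\pm$-measure $O(\eta)$, and $f_\pm+b_\pm=O(\mathcal E)$. Therefore

$$
\int|F|^2d\mu=\int|f+b|^2d\mu+O(\eta\mathcal E^2).
$$

As a function of $\omega$, $f+b$ is the Fourier transform of a measure of total variation $O(\mathcal E)$. The last integral is thus a double integral of $a(s'-s)$ against that measure and its conjugate. Equation (A1) gives $a(\tau)=e^{-iz\tau}+O(\eta)$ for $\tau\ge0$, and $a(-\tau)=\bar a(\tau)$. We may therefore replace $\mu_\pm$ by the Lorentzian $\gamma_\pm/(\pi|\omega-z_\pm|^2)$, at a cost $O(\eta\mathcal E^2)$.

Direct integration shows that $i(f_\pm+b_\pm)/(\omega-z_\pm)$ is the transform in $s$ of

$$
\begin{cases}
e^{-iz_\pm t-iz_\mp s}+b_\pm(t)e^{-iz_\pm s},&0<s<t,\\
\big(e^{-i\zeta t}+b_\pm(t)e^{-iz_\pm t}\big)e^{-iz_\pm(s-t)},&s>t.
\end{cases}
$$

Apply Plancherel's theorem. The range $s>t$ contributes $|u|^2+O(\eta\mathcal E^2)$, so Eq. (10) gives

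$$
P_\pm=2\gamma_\pm\int_0^t\big|e^{-iz_\pm t-iz_\mp s}+b_\pm(t)e^{-iz_\pm s}\big|^2ds+O(\eta\mathcal E^2).
$$

The terms without $b_\pm$ give $P_\pm^M$. In the other terms, extending the integral to infinity costs $O(\eta\mathcal E^2)$. Using Eq. (A2) and $2i\gamma_+/(\bar z_+-z_-)=\beta+O(\eta)$, we obtain the remaining two lines of Eq. (14). ∎

## Appendix B: Proof of Result 2

The coupling is now fixed, with $0<\eta<\eta_c$.

Since $\Sigma-J\ln(-E)$ is entire, Eq. (4) gives $\mu_\pm''=O(|\ln\omega|)$ near zero. The densities are smooth on $(0,\infty)$, and they decay exponentially together with their first two derivatives. Two integrations by parts and the Riemann–Lebesgue lemma yield

$$
t^2a_+\to-A,\qquad t^2a_-\to0,\qquad t^2\dot a_\pm\to0.\tag{B1}
$$

Let $\mathcal B$ be the space of continuous functions on $[0,\infty)$ for which $\ell(f)=\lim t^4f(t)$ exists. Splitting a convolution at $t/2$ and using dominated convergence shows that $\mathcal B$ is closed under convolution, with

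$$
\ell(f*g)=\hat f(0)\ell(g)+\ell(f)\hat g(0).\tag{B2}
$$

We use the Paley–Wiener theorem [17]: if $k\in L^1$ and $1+\hat k\ne0$ on $\mathrm{Im}\,E\ge0$, then $\delta+k$ has a convolution inverse in $\delta+L^1$. We need the following refinement, of a type due to Chover, Ney and Wainger [18].

**Lemma.** *If in addition $k\in\mathcal B$, then the inverse lies in $\delta+\mathcal B$.*

*Proof.* Suppose first that $\|k\|_1<1$. In an $n$-fold convolution at time $t$, at least one argument is at least $t/n$. Hence

$$
|k^{*n}(t)|\le\text{const}\cdot n^5\|k\|_1^{n-1}(1+t)^{-4},
$$

and the Neumann series converges in $\mathcal B$.

In general, write $k=k_0+k_1$, where $k_0$ is continuous with compact support and $\|k_1\|_1$ is small. By continuity of inversion, $\delta+k_0$ has an inverse $\delta+\varrho$, with $\|\varrho\|_1$ bounded as $\|k_1\|_1\to0$.

The entire function $1+\hat k_0$ has no zeros in some half-plane $\mathrm{Im}\,E\ge-\epsilon$. The Paley–Wiener theorem then gives $e^{\epsilon t}\varrho\in L^1$. The identity $\varrho=-k_0-k_0*\varrho$ shows that $\varrho$ is continuous and decays exponentially.

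Finally, $\delta+k=(\delta+k_0)*(\delta+k_2)$, where $k_2=(\delta+\varrho)*k_1$ belongs to $\mathcal B$ and has $\|k_2\|_1<1$. The first case applies. ∎

Apply $\frac12(\omega_0+\partial_t)$ to Eq. (5). This gives $(\delta+k)*\theta=l$, where

$$
k=\tfrac12(\omega_0+\partial_t)(a_+^2+a_-^2),\qquad l=\tfrac12(\omega_0+\partial_t)(a_+^2-a_-^2).
$$

Both functions belong to $\mathcal B$ by Eq. (B1), and $1+\hat k=\frac12(E+i\omega_0)(G_++G_-)$.

The functions $G_\pm$ have negative imaginary part for $\mathrm{Im}\,E>0$ and for real $E>0$. They are real and negative for $E\le0$. Thus $1+\hat k$ does not vanish in the closed upper half-plane, and the lemma gives $\theta\in\mathcal B$. These signs also show that $W(0)>0$ and $W(\omega)\ne0$.

Applying Eq. (B2) to both expressions in Eq. (7) gives

$$
\ell(u)=W(0)A^2-iG_+(0)\ell(\theta)=iG_-(0)\ell(\theta).
$$

Eliminating $\ell(\theta)$ yields $\ell(u)=\frac12A^2W(0)^2$.

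In Eq. (9), the range $s>t/2$ contributes $O(t^{-4})$. Dominated convergence on $s<t/2$ gives $t^2F_+\to-AW(\omega)$ and $t^2F_-\to0$, uniformly in $\omega$. Equation (10) now gives the limits of $t^4P_\pm$. ∎

## Appendix C: The constant $\kappa$

### 1. Weak coupling

By Eqs. (A1) and (A4),

$$
G(E)=\frac{2Z}{E-z-\omega_0-\Sigma(E-z)}-\frac{Z^2}{E-2z}+O(\eta^2).
$$

Take $0\le E\le3\omega_0/2$ and expand to first order. The terms in $Z-1$ and $z-\omega_0$ cancel, leaving

$$
G(E)=\frac1{E-2\omega_0}+\frac{2\Sigma(E-z)}{(E-2\omega_0)^2}+O(\eta^2).
$$

Put $S=\Sigma_+-\Sigma_-$. The functions $\Sigma_\pm/\eta$ do not depend on $\eta$ and are continuous in the closed upper half-plane. Hence, uniformly on this interval,

$$
\hat\theta(E)=\frac{S(E-\omega_0+i0)}{E-2\omega_0}+o(\eta).
$$

For $E>3\omega_0/2$, we have $\mu_+=O(\eta e^{-cE})$, and Eq. (A5) gives

$$
\hat\theta=O\Big(\eta+\frac{\eta}{|E-2\omega_0|+\eta}\Big).
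$$

This range contributes $O(\eta^2\ln(1/\eta))$ to $\int|\hat\theta|\,d\mu_+$. Moreover, $\int|\hat\theta|^2d\mu_+=O(\eta^2)$ over the whole axis.

Since $\mu_+$ converges weakly to the point mass at $\omega_0$,

$$
\int|W|^2d\mu_+=1+\frac{2S(0)}{\omega_0}+o(\eta),\qquad W(0)^2=1+\frac{S(-\omega_0)}{\omega_0}+o(\eta).
$$

For $x\ge0$, inserting $(x+\omega)^{-1}=\int_0^\infty e^{-(x+\omega)s}ds$ into Eq. (2) gives

$$
S(-x)=-2\eta\int_0^\infty\frac{e^{-xs}\,ds}{(s+\Lambda^{-1})^2+r^2}.
$$

Equation (26) follows.

### 2. The critical coupling

We have

$$
-G_\pm(0)=\iint\frac{\mu_\pm(\omega)\mu_\pm(\omega')}{\omega+\omega'}\,d\omega\,d\omega'.
$$

As $\eta\uparrow\eta_c$, the quantity $\Delta_-$ stays bounded away from zero. The density $\mu_-$, and hence $G_-(0)$, stays bounded.

At $\eta=\eta_c$, Eq. (4) gives $\mu_+\ge c/(\omega\ln^2\omega)$ near zero. The square $[0,x]^2$ then contributes at least $c/(x\ln^2x)$ to the integral, which therefore diverges. By Fatou's lemma, $|G_+(0)|\to\infty$ as $\eta\uparrow\eta_c$. Thus $W(0)\to0$.

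On $[\omega_0,2\omega_0]$, both $\mu_+$ and $|G_-|\ge\pi\,\mu_-*\mu_-$ stay bounded below. Kolmogorov's weak-type inequality [19] states that the Cauchy transform of a probability measure exceeds $M$ in modulus on a set of length at most $\text{const}/M$. Hence $|G_+|$ is uniformly bounded on a subset of at least half the length of this interval. On that subset $|W|$ is bounded below.

The integral in Eq. (17) therefore stays bounded away from zero, and $\kappa\to\infty$. ∎
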